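\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.9cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=3pt}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Groups connected by surfaces admit\\ strongly aperiodic subshifts of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely generated group which is linear, or embeds in a finitely presented residually finite group. We construct a strongly aperiodic subshift of finite type on $G$ whenever some closed surface subgroup is joined to each of its conjugates by a chain of surface subgroups with infinite consecutive intersections. It follows that the fundamental group of a compact orientable $3$-manifold with empty or toroidal boundary carries such a subshift if and only if it has at most one end.
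\end{abstract}

\section{Introduction}

Berger~\cite{Berger} discovered that finitely many local rules can allow the plane to be tiled while excluding every periodic tiling. For a finitely generated group $G$, the corresponding object is a \emph{strongly aperiodic subshift of finite type} (SFT): a non-empty set of colorings of $G$, defined by finitely many forbidden patterns, on which $G$ acts freely. Two obstructions to its existence are well known. Cohen~\cite{Cohen} proved that $G$ must have at most one end, and Jeandel~\cite{Jeandel} that a recursively presented $G$ must have decidable word problem. Cohen, Goodman-Strauss and Rieck~\cite{CGSR} asked whether every one-ended group with decidable word problem admits a strongly aperiodic SFT; see~\cite{Bitar} for an account of this problem.

The answer is positive for surface groups~\cite{CGS} and for all one-ended word-hyperbolic groups~\cite{CGSR}, for generalized Baumslag--Solitar groups~\cite{ABH}, for semidirect products $\Z^2\rtimes H$~\cite{BS} and for self-simulable groups~\cite{BSS}. Among $3$-manifolds, these results cover closed hyperbolic manifolds, torus bundles and Seifert manifolds with boundary. We know of no published general result for cusped hyperbolic manifolds or for manifolds made of several geometric pieces.

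Our construction asks for no control on the large scale geometry of $G$. Say that $G$ is \emph{surface-connected} if it contains a closed surface group of genus at least $1$ which can be joined to each of its conjugates by a chain of such subgroups, consecutive terms having infinite intersection. This is a variant of $q$-normality~\cite{PT}, and in genus $1$ it is close to the chains of commuting generators used in~\cite{AGN}. We prove that a surface-connected group admits a strongly aperiodic SFT as soon as its elements are separated by a computable sequence of finite quotients (Theorem~\ref{thm:main}). This last condition holds for linear groups and for subgroups of finitely presented residually finite groups.

The SFT assigns to each element of $G$ a coordinate in a profinite completion, on which $G$ acts freely. Each coset of a surface subgroup maintains its own system of coordinates, and checks it against a layer of labels at a sparse $p$-adic set of places (Section~\ref{sec:labels}). When two cosets share a line they use different primes, so their checks have to meet, and this makes their coordinates agree. For the torus, the local rules come from known soficity theorems (Section~\ref{sec:torus}). Most of the work concerns higher genus (Section~\ref{sec:hyp}), where the coordinates depend on the word read along a path and not only on its length. The pieces are assembled in Section~\ref{sec:main}.

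As an application we settle the problem for compact orientable $3$-manifolds with empty or toroidal boundary, and in particular for all knot complements (Section~\ref{sec:three}). Section~\ref{sec:remarks} gives further examples, some of them not finitely presented, and describes the limits of the method.

\section{Definitions and properties}

\subsection{Subshifts on groups}

For a finite alphabet $A$, a group $G$ acts on $A^G$ by $(g\cdot x)(z)=x(g^{-1}z)$. A \emph{subshift} is a closed invariant subset. It is an \emph{SFT} if it can be defined by finitely many forbidden patterns, and \emph{sofic} if it is a letter-to-letter image of an SFT. We describe SFTs by layers and local rules. If $H\leq G$ and $X$ is an $H$-SFT, asking that $(x(zh))_{h\in H}\in X$ for all $z\in G$ is a local rule on $G$, and it can be satisfied independently on each left coset of $H$.

A subset of $\{0,1\}^\N$ is \emph{effectively closed} if its complement is a recursively enumerable union of cylinders. The notion extends to finite products of the spaces $A^\N$, $A^\Z$, $\Z_p$, $\Zh=\prod_p\Z_p$ and of the group $K$ defined below: we \emph{code} a point by listing its finite approximations in fixed blocks of bits. By compactness, projections of effectively closed sets are effectively closed. We need two theorems about $\Z^2$.

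\begin{theorem}[Mozes~\cite{Mozes}]\label{thm:mozes}
The $\Z^2$-subshift generated by a substitution which replaces each letter by one $p\times q$ block, where $p,q\geq2$, is sofic.
\end{theorem}

\begin{theorem}[Durand--Romashchenko--Shen~\cite{DRS}, Aubrun--Sablik~\cite{AS}]\label{thm:drs}
If $Y$ is an effectively closed $\Z$-subshift, the configurations $(m,n)\mapsto y(m)$ with $y\in Y$ form a sofic $\Z^2$-subshift.
\end{theorem}

For an odd prime $p$ and $z\in\Z_p\setminus\{0\}$, let $v_p(z)$ be the valuation of $z$ and let $f_p(z)\in\F_p^\times$ be the residue of $z/p^{v_p(z)}$. The sequence $(f_p(n+\theta))_{n\in\Z}$, even with finitely many terms altered, determines $\theta\in\Z_p$. Indeed, if $v_p(\theta-\theta')=j$, the two sequences differ on a whole residue class modulo $p^{j+1}$.

\subsection{Profinite coordinates}

A finitely generated group $G$ is \emph{effectively residually finite} if some algorithm lists homomorphisms $G\to Q_i$ to finite groups, given by the images of the generators, whose kernels have trivial intersection. This property passes to finitely generated subgroups. It holds for finitely presented residually finite groups, since all their finite quotients can be listed. It also holds for finitely generated linear groups: the matrix entries generate a finitely presented, residually finite commutative ring, whose finite quotients can be listed.

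Until the end of Section~\ref{sec:main} we fix such a group $G$. Taking images in products, we may assume that the maps $G\to Q_i$ are onto and have decreasing kernels. Put
\[K=\varprojlim Q_i,\qquad K_i=\ker(K\to Q_i).\]
We regard $G$ as a subgroup of $K$. For $c\in G$, the map $n\mapsto c^n$ extends to a computable continuous homomorphism $\Zh\to K$.

\subsection{Surface-connected groups}

By a \emph{surface group} we mean the fundamental group of a closed orientable surface of genus at least $1$. Such a group is torsion-free. Two surface subgroups of $G$ are \emph{linked} if they are the ends of a finite sequence of surface subgroups in which consecutive terms have non-trivial intersection.

\begin{definition}
A group is \emph{surface-connected} if it has a surface subgroup which is linked to all of its conjugates.
\end{definition}

A closed orientable surface of genus $g\geq2$ has a triangulation with a single vertex. Its universal cover is the regular triangulation of the hyperbolic plane of degree $d=12g-6\geq18$. The $1$-skeleton is a Cayley graph of the surface group $H$, for a symmetric set $S_H$ of $d$ generators, and these appear in the same counterclockwise order around every vertex. We fix such a Cayley graph for each $H$ that we use.

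An element $c\in H\setminus\{1\}$ is \emph{straight} if it translates a bi-infinite geodesic of this graph. In genus $1$ we call every non-trivial element straight. Positive powers of a straight element are straight, and every non-trivial element has a straight power, as is the case for elements of infinite order in any word-hyperbolic group~\cite[proof of Theorem III.$\Gamma$.3.17]{BH}.

\section{Labels and coordinate subshifts}\label{sec:labels}

\subsection{Separating points along a cyclic subgroup}

A \emph{label set} is an effectively closed set $\Lambda\subset K\times A$, with $A$ finite, whose fibers $\Lambda(k)=\{a\mid(k,a)\in\Lambda\}$ are all non-empty. We write it as the intersection of a computable decreasing sequence of clopen sets $\Lambda^i$, where $\Lambda^i(k)$ depends only on the image of $k$ in $Q_i$. For each $k$ we have $\Lambda^i(k)=\Lambda(k)$ when $i$ is large.

The next lemma is a Toeplitz encoding of $K$. It can still be read when finitely many $p$-adic components of the position are prescribed.

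\begin{lemma}\label{lem:sep}
Let $c\in G$ have infinite order. For every finite set $\Pi$ of sufficiently large primes there is a label set $\Lambda\subset K\times\{0,1\}$ with the following property. For all $k\neq k'$ in $K$ and all $\theta\in\prod_{p\in\Pi}\Z_p$, there is $\nu\in\Zh$ with $(\nu_p)_{p\in\Pi}=\theta$ and
\[\Lambda(kc^\nu)\cap\Lambda(k'c^\nu)=\emptyset.\]
\end{lemma}

\begin{proof}
The closure of $\langle c\rangle$ is an infinite procyclic group. If one of its Sylow subgroups is infinite, we take the primes of $\Pi$ larger than the corresponding prime. In all cases the compact group
\[L=\{c^\nu\mid\nu_p=0\text{ for all }p\in\Pi\}\]
is then infinite. Its image in each $Q_i$ is computable. Put $L_i=L\cap K_i$.

We color clopen subsets of $K$ with $0$ or $1$, in stages $t=1,2,\dots$ At the beginning of stage $t$, choose $i\geq t$ such that the colored set is a union of cosets of $K_i$, and let $P_1,\dots,P_r$ be the uncolored cosets. Choose $i=i_0<i_1<\dots<i_r$ with $[L_{i_{s-1}}:L_{i_s}]\geq2^{t+3}$ for each $s$. The group $L_{i_{s-1}}$ acts by right multiplication on the cosets of $K_{i_s}$ contained in $P_s$. In each orbit, color one coset with $0$ and another with $1$.

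Stage $t$ colors a proportion at most $2^{-t-2}$ of each coset $kL$, measured with the Haar measure of $L$. So at most a quarter of $kL$ is ever colored. Let $\Lambda(k)$ consist of the color of $k$ if it has one, and let $\Lambda(k)=\{0,1\}$ otherwise. This is a label set.

Given $k\neq k'$ and $\theta$, start from any $\nu$ with the prescribed components. It suffices to reach two points of different colors by multiplying $kc^\nu$ and $k'c^\nu$ on the right by a common element of $L$. Consider a stage at which they differ modulo $K_i$. By the measure bound, we may first make both of them uncolored at the beginning of this stage. They then lie in distinct cosets $P_s$ and $P_{s'}$, say with $s<s'$. An element of $L_{i_{s-1}}$ moves the point of $P_s$ to a point of color $0$. An element of $L_{i_{s'-1}}\subset K_{i_s}$ then moves the other point to a point of color $1$, without changing the first color.
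\end{proof}

\subsection{Coordinate subshifts}

We now state what each surface subgroup has to provide.

\begin{definition}\label{def:coord}
Let $H\leq G$ be a surface subgroup, $C\subset H$ a finite set, $p\neq q$ primes and $\Lambda\subset K\times A$ a label set. A \emph{coordinate subshift} for $(C,p,q,\Lambda)$ is an $H$-SFT $X$, whose configurations $x$ have a distinguished layer $y\in A^H$, together with a map $\kappa\colon X\to K$ such that:
\begin{enumerate}[label=\textup{(C\arabic*)}]
\item If $y\in A^H$ and $k\in K$ satisfy $y(z)\in\Lambda(kz)$ for all $z\in H$, then $y$ is the distinguished layer of some $x\in X$.
\item $\kappa(z^{-1}\cdot x)=\kappa(x)z$ for all $x\in X$ and $z\in H$.
\item For all $x\in X$ and $c\in C$ there is $\theta\in\Z_p\times\Z_q$ with the following property. For each $\nu\in\Zh$ with $(\nu_p,\nu_q)=\theta$ there is $N_0\geq1$ such that, for every positive multiple $N$ of $N_0$, the set $\{n\in\Z\mid n\equiv\nu\bmod N\}$ contains a residue class modulo $N(pq)^j$, for some $j$, all of whose sufficiently large elements $n$ satisfy
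\[y(c^n)\in\Lambda(\kappa(x)c^\nu).\]
\end{enumerate}
\end{definition}

One should think of $\kappa(x)z$ as the coordinate of the position $z$. The map $\kappa$ need not be continuous.

\section{Coordinate subshifts in genus one}\label{sec:torus}

\begin{proposition}\label{prop:torus}
Let $H\cong\Z^2$ be a subgroup of $G$ and let $C\subset H\setminus\{1\}$ be finite. For all sufficiently large primes $p\neq q$ and every label set $\Lambda$, there is a coordinate subshift for $(C,p,q,\Lambda)$.
\end{proposition}

\begin{proof}
Choose a basis $a,b$ of $H$ in which each $c\in C$ is $a^\alpha b^\beta$ with $\alpha\beta\neq0$. Take odd primes $p,q$ dividing none of these exponents. We write $(m,n)$ for $a^mb^n$.

Consider the $p\times q$ substitution on $\F_p^\times\times\F_q^\times\times\{0,1\}$ defined as follows. The image of $(g,g',e)$ has, at the position $(m,n)\in[0,p-1]\times[0,q-1]$, the letter
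\[
\begin{cases}
(m,n,1)&\text{if }m\neq0,\ n\neq0,\\
(m,g',0)&\text{if }m\neq0,\ n=0,\\
(g,n,0)&\text{if }m=0,\ n\neq0,\\
(g,g',e)&\text{if }m=n=0.
\end{cases}
\]
Each configuration of the subshift it generates has a phase $(\mu_p,\rho)\in\Z_p\times\Z_q$ such that, whenever $m+\mu_p\neq0$ and $n+\rho\neq0$, the letter at $(m,n)$ is $(f_p(m+\mu_p),f_q(n+\rho),e)$, with $e=1$ exactly when $v_p(m+\mu_p)=v_q(n+\rho)$. Every phase with $\mu_p,\rho\notin\Z$ occurs. This subshift is our first layer.

Fix a computable sequence of pairs $(i_j,s_j)_{j\geq0}$ in which every pair $(i,s)$ with $i\geq1$ and $s\in\Z$ appears infinitely often. We add two layers.
\begin{itemize}
\item The \emph{column layer} depends only on $m$. For some $\mu\in\Zh$, every column $m$ with $j=v_p(m+\mu_p)<\infty$ shows $f_p(m+\mu_p)$, and is \emph{flagged} if and only if $m+\mu\equiv s_j$ modulo $|Q_{i_j}|$.
\item The \emph{row layer} depends only on $n$. For some $(k_0,\rho)\in K\times\Z_q$, every row $n$ with $j=v_q(n+\rho)<\infty$ shows $f_q(n+\rho)$ and the subset $\Lambda^{i_j}(k_0b^na^{s_j})$ of $A$.
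\end{itemize}
The corresponding $\Z$-subshifts are projections of effectively closed sets. All three layers are therefore sofic by Theorems~\ref{thm:mozes} and~\ref{thm:drs}, and we replace them by SFT covers. We require the digits in the last two layers to match those in the first, so that the phases $\mu_p$ and $\rho$ agree. Finally we add a layer $y\in A^H$ with one rule: where $e=1$ and the column is flagged, the value of $y$ belongs to the set shown by the row. This defines $X$.

Given $y$ and $k$ as in (C1), choose $\mu$ and $\rho$ with $\mu_p,\rho\notin\Z$ and put $k_0=ka^{-\mu}$. Wherever the last rule applies, the row shows $\Lambda^{i_j}(ka^mb^n)$, which contains $y(m,n)$. This proves (C1).

A configuration determines $(\mu_p,\rho)$, so $H$ acts freely on $X$. Choose witnesses $(\mu,k_0)$ for one configuration $x$ in each orbit, use the witnesses $(\mu+m,k_0b^n)$ for $(a^mb^n)^{-1}\cdot x$, and set $\kappa=k_0a^\mu$. This gives (C2).

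For (C3), let $c=a^\alpha b^\beta$ and $\theta=(-\mu_p/\alpha,-\rho/\beta)$. Given $\nu$, choose $i$ with $\Lambda^i(\kappa(x)c^\nu)=\Lambda(\kappa(x)c^\nu)$. Put $N_0=|Q_i|$ and pick an integer $s\equiv\alpha\nu+\mu$ modulo $N_0$. For a multiple $N$ of $N_0$, take $j\geq\max(v_p(N),v_q(N))$ with $(i_j,s_j)=(i,s)$. The congruences
\[n\equiv\nu\bmod N,\qquad n\equiv\nu_p+p^j\bmod p^{j+1},\qquad n\equiv\nu_q+q^j\bmod q^{j+1}\]
are compatible. For any solution $n$, the column and the row of $c^n$ both have valuation $j$, and the column is flagged. Hence $y(c^n)\in\Lambda^i(\kappa(x)c^n)=\Lambda(\kappa(x)c^\nu)$.
\end{proof}

\section{Coordinate subshifts in higher genus}\label{sec:hyp}

This section is devoted to the following statement.

\begin{proposition}\label{prop:hyp}
Let $H\leq G$ be a surface group of genus at least $2$ and let $C\subset H$ be a finite set of straight elements. For all sufficiently large primes $p\neq q$ and every label set $\Lambda$, there is a coordinate subshift for $(C,p,q,\Lambda)$.
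\end{proposition}

We cut the Cayley graph into rows and force a $p$-adic clock on them. At times given by the clock, every vertex of a row launches a Turing machine which guesses its coordinate. The machines compare their guesses with those of their neighbors and with those of an earlier generation. Hierarchical computation in the hyperbolic plane goes back to Margenstern~\cite{Margenstern} and Goodman-Strauss~\cite{GS}, see also~\cite{BCT}. We give a separate construction because we need an arbitrary large prime, and machines that read every vertex of a row.

Each $c\in C$ translates a geodesic $\gamma_c$, say $c\gamma_c(t)=\gamma_c(t+\ell_c)$ with $\ell_c\geq1$. Put $o_c=\gamma_c(0)\in H$. We fix a prime $p\geq11$ dividing no $\ell_c$; the prime $q$ will play no role.

An integer function on $H$ with bounded increments along edges can be stored in a layer, up to an additive constant. One stores the increments and asks that they sum to zero around every triangle.

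\subsection{Rows and columns}

A decomposition of a surface group into the rows of a substitution can be forced by local rules. This was done in~\cite{CGS} and, for the standard presentation in genus $2$, by Aubrun, Barbieri and Moutot~\cite{ABM}. Here is the version for our triangulation.

The first layer stores a \emph{height} $h\colon H\to\Z$. The rule is that, counterclockwise around each vertex $v$, the increments of $h$ read
\[0,\ 1,\dots,1,\ 0,\ -1\qquad\text{or}\qquad0,\ 1,\dots,1,\ 0,\ -1,\ -1.\]
We say that $v$ has \emph{type} $1$ or $2$ accordingly. The distance to a fixed vertex obeys this rule at all other vertices, so the layer is non-empty by compactness.

The first $0$ leads to the \emph{right neighbor} $v^+$ of $v$, and the second to its left neighbor. The \emph{parent} $\pi(v)$ is the rightmost lower neighbor of $v$. The \emph{children} of $v$ are the elements of $\pi^{-1}(v)$, that is, its upper neighbors except the rightmost one. There are $d-4$ or $d-5$ of them according to the type of $v$, hence at least $13$. The leftmost child $\iota(v)$ has type $2$ and the others have type $1$. We write $\beta(v)$ for the second child. The \emph{column} of $v$ is the sequence $(\iota^t(v))_{t\geq0}$, and \emph{row} $n$ is the set $h^{-1}(n)$.

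\begin{lemma}\label{lem:rows}
Each row is a single bi-infinite path $\dots,v,v^+,v^{++},\dots$ Along any geodesic ray, the increments of $h$ are eventually all equal to $1$ or all equal to $-1$.
\end{lemma}

\begin{proof}
Looking at the two triangles on the edge $vv^+$, we see that $v$ is the left neighbor of $v^+$, that the children of $v^+$ immediately follow those of $v$, and that $\pi(v^+)\in\{\pi(v),\pi(v)^+\}$. So the upper neighbors of an orbit of $v\mapsto v^+$ form a single orbit, and so do its lower neighbors. As the graph is connected, each row is one orbit. A finite row would be at least $13$ times longer than the row below it, and so on forever, which is impossible.

Let $\gamma$ be a geodesic ray starting at $v$. The path $t\mapsto\pi^t(v)$ is also a geodesic ray. If the two rays have the same endpoint at infinity, then $h(\gamma(t))+t$ is bounded. It is a non-decreasing sequence of integers, so it is eventually constant.

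Otherwise, hyperbolicity gives a constant $R$ such that
\[\operatorname{dist}(\gamma(t),\pi^s(v))\geq t+s-R\quad\text{for all }s,t\geq0.\]
Distances along a row contract under $\pi$ until they are at most $1$. So for fixed $t$ and large $s$, some ancestor of $\gamma(t)$ in the row of $\pi^s(v)$ is equal or adjacent to $\pi^s(v)$. The left-hand side is then at most $h(\gamma(t))-h(v)+s+1$. Thus the non-decreasing sequence $t-h(\gamma(t))$ is bounded, and it is eventually constant.
\end{proof}

We shall recover the word written along a column by counting vertices in a row. Put $s(v)=v^{-1}\iota(v)\in S_H$. For a finite interval $J$ of a row, let $\chi(J)\in\Z^2$ consist of its number of vertices and its number of vertices of type $2$. Let
\[T=\begin{pmatrix}d-4&-1\\1&0\end{pmatrix},\qquad e_1=\begin{pmatrix}1\\0\end{pmatrix}.\]

\begin{lemma}\label{lem:col}
There are a permutation $\sigma$ of $S_H$ and a computable continuous map $w\colon S_H\times\Zh\to K$ such that, for all vertices $v$ and all $t\geq0$,
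\[s(\iota^t(v))=\sigma^t(s(v)),\qquad\iota^t(v)=v\,w(s(v),t).\]
If $v$ has type $1$, then $\chi(\pi^{-t}(v))=T^te_1$. The map $t\mapsto T^te_1$ extends to a computable continuous injection $\Zh\to\Zh^2$.
\end{lemma}

\begin{proof}
Around $\iota(v)$, the vertex $\iota^2(v)$ comes three places before $v$. So we let $\sigma(s)$ be the third predecessor of $s^{-1}$ in the cyclic order, and $w(s,t)=s\,\sigma(s)\cdots\sigma^{t-1}(s)$. The image of $w(s,t)$ in $Q_i$ is periodic in $t$, with period $|Q_i|$ times the order of $\sigma$. This gives the extension to $\Zh$.

The description of the children shows that $\chi(\pi^{-1}(J))=T\chi(J)$. Since $T\in\mathrm{SL}_2(\Z)$, the power $T^\tau$ is defined for $\tau\in\Zh$. For injectivity, suppose that $T^\tau e_1=e_1$. Then $T^\tau=I$, because $e_1,Te_1$ is a basis of $\Z^2$. For $N\geq1$, the matrix $T$ acts on the finite group $\Z^2/(T^N-I)\Z^2$ with some order $n$ dividing $N$. Then $(T^n-I)\Z^2\subset(T^N-I)\Z^2$. As $|\det(T^n-I)|=\operatorname{tr}T^n-2$ is positive and strictly increasing in $n$, we get $n=N$. Hence $\tau\equiv0$ modulo every $N$.
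\end{proof}

\subsection{Forcing a clock}

The next lemma is a variant of the $p$-adic Sudoku of Greenfeld and Tao~\cite{GT}, which is related to earlier work of Aanderaa and Lewis~\cite{AL}. We include a proof.

A word $(g_l)_{0\leq l<p^2}$ over $\F_p^\times$ is \emph{legal} if there are integers $a,b$, not both divisible by $p$, such that $g_l=f_p(a+bl)$ whenever $p^2\nmid a+bl$. A \emph{solution} is a family of maps $F_l\colon\Z\to\F_p^\times$, $0\leq l<p^2$, such that $F_l(m)=m\bmod p$ whenever $p\nmid m$, and such that the word $(F_l(x+ly))_l$ is legal for all $(x,y)\in\Z^2$.

\begin{lemma}\label{lem:sudoku}
For each $\vartheta\in p\Z_p\setminus\Z$, the maps $F_l(m)=f_p(m+\vartheta)$ form a solution. Conversely, for each solution there is $\vartheta\in p\Z_p$ such that $F_0(m)=f_p(m+\vartheta)$ whenever $m+\vartheta\neq0$.
\end{lemma}

\begin{proof}
For the first claim, divide $(x+\vartheta,y)$ by the largest possible power of $p$ and reduce modulo $p^2$ to obtain $(a,b)$.

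Now take a solution. Fix $0\leq r<p$ and put $\Delta_i(m)=F_{r+pi}(pm)-m\in\F_p$ for $0\leq i<p$. Consider $(x,y)=(ps-ry,y)$ with $p\nmid y$. The word equals $(l-r)y$ for $l\not\equiv r$, so its parameters satisfy $a+bl\equiv(l-r)y\bmod p$ for all $l$. Write $a+br=pe$. Legality gives $F_{r+pi}(p(s+iy))=e+iy$ whenever $e+iy\neq0$ in $\F_p$. In other words, with $\lambda=e-s$, we have $\Delta_i(s+iy)=\lambda$ unless $s+iy\equiv-\lambda$. Hence, if $|i-i'|=1$ and $m\not\equiv m'\bmod p$,
\begin{equation}\label{eq:three}
\Delta_{i'}(m')=\Delta_i(m),\quad\text{or}\quad\Delta_{i'}(m')=-m,\quad\text{or}\quad\Delta_i(m)=-m'.
\end{equation}

Suppose that $\Delta_0$ took three distinct values at pairwise incongruent points $m_1,m_2,m_3$. Choose $m'$ incongruent to all the $m_j$ and all the $-\Delta_0(m_j)$. Then \eqref{eq:three} gives $\Delta_1(m')\in\{\Delta_0(m_j),-m_j\}$ for $j=1,2,3$, which is impossible. So $\Delta_0$ takes at most two values on $\{0,\dots,p-1\}$, and it takes some value $\lambda_r$ at three pairwise incongruent points.

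Whenever $\Delta_i$ has this last property, $|i-i'|=1$ and $m'\not\equiv-\lambda_r$, we may apply \eqref{eq:three} to two of the three points and obtain $\Delta_{i'}(m')=\lambda_r$. This propagates to every index, including back to $0$. Writing $\lambda_l$ for $\lambda_{l\bmod p}$, we have shown that
\[F_l(pm)=m+\lambda_l\quad\text{whenever }m+\lambda_l\neq0.\]

We claim that $l\mapsto\lambda_l$ is affine on $\F_p$. Choose $s$ such that $\lambda_l=-s$ for at most one residue $l$. Legality at $(ps,0)$ shows that $\lambda_l=A+Bl$ for some integers $A,B$ and all but at most two residues $l$. Given a residue $l_0$, put $\eta=\lambda_{l_0}-A-Bl_0$ and choose an integer $g\not\equiv0,-\eta$. The word at $(p(g-A),-pB)$ equals $g$ on at least $p-2$ residue classes. Its parameters are therefore congruent to $(g,0)$, and the word is constant. Its value at $l_0$ is $g+\eta$, so $\eta=0$.

It follows that $F'_l(m)=F_l(p(m-A-Bl))$ is again a solution. Iterating gives integers $A,A',A'',\dots$, and $\vartheta=pA+p^2A'+p^3A''+\cdots$ has the required property.
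\end{proof}

\begin{lemma}\label{lem:clock}
One can add layers to the height layer which assign to each row $n$ two digits $\omega_0(n),\omega_1(n)\in\F_p^\times$, visible at all its vertices, in such a way that:
\begin{enumerate}
\item in every configuration there are $\vartheta_0\in\Z_p$ and $\vartheta_1=\vartheta_0+\frac12$ such that $\omega_\delta(n)=f_p(n+\vartheta_\delta)$ whenever $n+\vartheta_\delta\neq0$;
\item every $\vartheta_0\in p\Z_p\setminus\mathbb{Q}$ occurs.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a second function $u\colon H\to\Z$ which is forced to oscillate along rows. Give each vertex a sign $\epsilon(v)=\pm1$. We require that both signs occur among the children of each vertex, and that
\[\epsilon(\iota(v))=\epsilon(v),\qquad u(\iota(v))=u(v)+\epsilon(v),\qquad|u(v^+)-u(v)|\leq1.\]
The increments of $u$ along edges are then at most $d$. These rules can be satisfied. Once they hold on a row, the values at $\iota(v)$ and $\iota(v^+)$ differ by at most $3$, while these vertices are at least $13$ steps apart, so we can interpolate on the next row. We start from a very low row and use compactness.

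We also store the residues of $h$ and $u$ modulo $p$, and choose the additive constants accordingly. Fix an even integer $D>p^2d$ not divisible by $p$. For $0\leq l<p^2$ put $\varphi_l=Dh+lu$. This function increases by an amount in $(0,2D)$ from a vertex to any of its children, and changes by less than $D$ between neighbors in a row.

For each $l$, a vertex $v$ stores a \emph{window}: a map from $[\varphi_l(v)-3D,\varphi_l(v)+3D]$ to $\F_p^\times$, recorded relative to the center of the interval. We impose the following local rules.
\begin{itemize}
\item The windows of adjacent vertices agree on their overlap.
\item A window takes the value $m\bmod p$ at each $m\notin p\Z$.
\item For $0\leq r<D$, the values of the windows of $v$ at the points $\varphi_l(v)+r$ form a legal word.
\end{itemize}
At $v$, let $\omega_\delta$ be $D^{-1}$ times the value of the window of index $0$ at $Dh(v)+\delta D/2$. The second assertion follows from Lemma~\ref{lem:sudoku} with $\vartheta=D\vartheta_0$.

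For the first, we show that the windows of index $l$ are restrictions of a single map $F_l$ on $\Z$. As $\varphi_l$ is monotone along $v,\pi(v),\pi^2(v),\dots$, the windows of these vertices glue to a map $F^v$ on $(-\infty,\varphi_l(v)+3D]$. If $m\leq\min(\varphi_l(v),\varphi_l(v^+))$, some ancestor $\pi^t(v)$ has $0\leq\varphi_l(\pi^t(v))-m<2D$. The vertex $\pi^t(v^+)$ is equal or adjacent to it, and both windows contain $m$. So $F^v(m)=F^{v^+}(m)$. Now take two vertices whose windows contain $m$. On a high enough row, all vertices between their columns have $\varphi_l\geq m$, because they descend from a fixed finite interval. Going along that row, we see that the two windows agree at $m$.

Thus $(F_l(x+ly))_l$ is legal whenever $y$ is a value of $u$ on the row $\lfloor x/D\rfloor$. Fix $n$, and take two neighbors of opposite signs on a row far below $-n$. The function $u$ increases along one of their columns and decreases along the other. So there is $y_n\in p\Z$ such that $u$ takes all values in $[y_n-n,y_n+n]$ on every row between $-n$ and $n$. Any limit point, as $n\to\infty$, of the families $m\mapsto F_l(m+ly_n)$ is a solution with the same $F_0$. We conclude by Lemma~\ref{lem:sudoku}, with $\vartheta_0=\vartheta/D$.
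\end{proof}

\subsection{Sessions}

Consider a clock $n\mapsto f_p(n+\vartheta)$. A row is \emph{opening} if its digit is $2$, \emph{closing} if its digit is $p-2$, and \emph{working} otherwise. Let $\rho_j(n)\in[0,p^{j+1})$ be the residue of $n+\vartheta$ modulo $p^{j+1}$. A \emph{session of level $j$} is a maximal interval of rows on which
\[2p^j\leq\rho_j\leq(p-2)p^j.\]
It begins with an opening row and ends with a closing row. The endpoints of a session of higher level have $\rho_j=0$. Hence two distinct sessions are disjoint, or one lies in the interior of the other.

We call $\vartheta$ \emph{good} if every finite set of rows is contained in a session. In that case $\vartheta\notin\Z$, and every opening or closing row is an endpoint of a session. Moreover each session has an \emph{enclosing session}, the smallest one that strictly contains it. The \emph{steps} of a session are its working rows which lie in no smaller session.

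\begin{lemma}\label{lem:sessions}
For every $\vartheta\in\Z_p$, at least one of $\vartheta$ and $\vartheta+\frac12$ is good, and for Haar almost every $\vartheta$ both are. If $\vartheta$ is good, a session of level $j$ has at least $j$ steps, and its enclosing session has at least $j$ steps before it opens.
\end{lemma}

\begin{proof}
Since $2/p<1/5$, a phase is good as soon as $\rho_j(0)/p^{j+1}\in[1/5,4/5]$ for infinitely many $j$. This holds almost surely. Adding $\frac12$ to the phase changes this ratio by $\frac12+\frac12p^{-j-1}$ modulo $1$. So for each $j$ the condition holds for one of the two phases.

Let a session of level $j$ open on row $n$, and let $0\leq i<j$. The rows $n\pm p^i$ have digit $\pm1$. They satisfy $\rho_{i'}=0$ for $i'<i$, and $\rho_{i'}\equiv\pm p^i$ for $i\leq i'<j$, so they lie in no session of level less than $j$. Finally $\rho_j(n\pm p^i)=2p^j\pm p^i$. Hence $n+p^i$ is a step of the given session, and $n-p^i$ is a step of the enclosing one.
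\end{proof}

\subsection{The computation layer}

We add one copy of the following layer for each of the two clocks $\omega_0,\omega_1$. Both copies read the same distinguished layer $y\in A^H$.

\subsubsection*{Definition of the tapes}

A vertex is either empty or holds a \emph{cell} of a Turing machine. A cell may be marked as a left end or as a right end. Within a row, an \emph{active tape} is the sequence of cells from a left end to the next end mark, provided that this mark is a right end. Its cells are called active.

Each vertex records the nearest end mark on either side. On a row with infinitely many marks in both directions, this makes activity locally visible. Finite messages between consecutive active cells, or between consecutive active right ends, are relayed by the vertices in between. The contents of the next row are then given by the following local rules.
\begin{itemize}
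\item On an opening row, every cell is copied from its vertex $v$ to $\iota(v)$. In addition, every vertex $v$ creates a tape of two cells, a left end and a right end, on its second and third children. We call them the \emph{first} and \emph{second} cells, and they keep these names. The tape stores a finite \emph{input} read at $v$.
\item On a closing row, active cells are erased and the other cells are copied from $v$ to $\iota(v)$.
\item On a working row, every cell moves from $v$ to $\iota(v)$, and inactive cells are unchanged. Each active tape gains a cell, on the second child of the vertex holding its right end, and this cell becomes the right end. The new cell stores two freely chosen bits, one \emph{public} and one \emph{private}, and a copy of the two bits chosen at the same moment by the next active tape on the right. The tape also performs one transition of a fixed Turing machine $\mathcal M$, which works on a separate track. Halting is forbidden.
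\end{itemize}

\begin{lemma}\label{lem:tapes}
Suppose that the phase is good. If $[n_0,n_1]$ is the smallest session with $n_0<n\leq n_1$, then the active tapes of row $n$ are exactly those created by the vertices of row $n_0$, in the same order. They perform one transition at each step of the session.
\end{lemma}

\begin{proof}
We show by induction on the level of $[n_0,n_1]$ that the statement holds whatever the contents of row $n_0$, and that the cells of row $n_1+1$ are exactly those of row $n_0$, moved along their columns and unchanged.

The old cells stay on the columns of the vertices of row $n_0$. The tape created by $v$ stays strictly between the columns of $v$ and $v^+$. So no old cell lies inside a new tape, and any two old cells are separated by a whole new tape. The active tapes are therefore the new ones, until a smaller session opens. By induction, that session leaves all these cells unchanged and removes everything it creates. Finally, row $n_1$ erases the tapes created on row $n_0$.
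\end{proof}

\subsubsection*{Definition of the machine $\mathcal M$}

The input of the tape created by $v$ consists of:
\begin{itemize}
\item the increments of $h$ around $v$, which give the type of $v$ and the generators $v^{-1}v^+$, $v^{-1}\beta(v)$ and $s(v)$;
\item the labels $y(vo_c^{-1})$ for $c\in C$;
\item whether $v$ holds an active cell, whether this is a first cell, a second cell or a right end, and its public bit $b_v$. We let $b_v$ be the empty word if $v$ holds no active cell with a public bit.
\end{itemize}
We read the public bits of the tape as the beginning of a sequence $z_v\in\{0,1\}^\N$, and its private bits as the beginning of the code of a triple
\[(k_v,r_v,m_v)\in K\times\{0,1,\#\}^\N\times\Zh^2.\]
Here $k_v$ is the proposed coordinate of $v$. The registers $r_v$ and $m_v$ serve to read the tapes of the enclosing session. Consider the following conditions on the input of $v$ and on the data of $v$ and $v^+$.
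\begin{enumerate}[label=(E\arabic*)]
\item We have $k_{v^+}=k_v\,v^{-1}v^+$, the sequence $z_v$ is the code of $k_v\,v^{-1}\beta(v)$, and $y(vo_c^{-1})\in\Lambda(k_vo_c^{-1})$ for all $c\in C$.
\item If $v$ holds an active right end, then $r_v=b_v\#^\infty$. Otherwise $r_v=b_vr_{v^+}$.
\item If $v$ holds an active second cell, then $m_v=0$. Otherwise $m_v=\chi(\{v\})+m_{v^+}$.
\item If $v$ holds an active first cell, there are $\tau\in\Zh$, $s\in S_H$ and $k\in K$ such that
\[m_v=T^\tau e_1,\qquad s(v)=\sigma^\tau(s),\qquad k_v=k\,w(s,\tau),\]
and such that $r_v$ agrees with the code of $k$ wherever it is not $\#$.
\end{enumerate}
Together with the requirement that the private sequences are codes, they define an effectively closed set $E$ of tuples, each made of an input and four binary sequences. Let $\mathcal M$ be a machine which reads such a tuple on its tape and halts if and only if the tuple is not in $E$. Its head starts on the first cell and moves by at most one cell per step, so it never needs a bit which has not been chosen yet.

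Let $X$ be the $H$-SFT formed by $y$ and all the layers of this section.

\subsubsection*{Configurations of $X$}

\begin{lemma}\label{lem:complete}
The subshift $X$ satisfies \textup{(C1)}.
\end{lemma}

\begin{proof}
Let $y$ and $k$ be as in (C1). By Lemmas~\ref{lem:clock} and~\ref{lem:sessions}, we can choose the height and the clocks so that both phases are good. In each copy of the computation layer, place the tapes of all sessions as the rules prescribe. Their positions depend only on the height and the clock.

For the tape created by $v$, take $k_v=kv$ and let $z_v$ be the code of $k\beta(v)$. This fixes all public bits, hence all inputs. Every opening row contains active tapes arbitrarily far to the right, so (E2) and (E3) then determine $r_v$ and $m_v$. Condition (E1) is clear.

Suppose that $v$ holds the first cell of an active tape, created by a vertex $v_0$. Then $v=\iota^t(\beta(v_0))$ for some $t\geq0$. The interval from $v$ to the second cell, the latter excluded, is $\pi^{-t}(\beta(v_0))$. Since $\beta(v_0)$ has type $1$, Lemma~\ref{lem:col} shows that (E4) holds with the witnesses $t$, $s(\beta(v_0))$ and $k\beta(v_0)$. So all tuples are in $E$, and no machine halts.
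\end{proof}

\begin{lemma}\label{lem:sound}
Let $x\in X$, and consider a copy of the computation layer whose phase is good. There is a unique $\kappa\in K$ with the following property. For each $i$ there is $t$ such that, for every vertex $v$ on the opening row of a session of level at least $t$, the tape created by $v$ gives $\kappa v$ as the image of $k_v$ in $Q_i$, and
\[y(vo_c^{-1})\in\Lambda^i(\kappa vo_c^{-1})\quad\text{for all }c\in C.\]
\end{lemma}

\begin{proof}
Fix $i$. Choose $N$ such that $\tau\bmod N$ determines $\sigma^\tau$ and the images in $Q_i$ of all the $w(s,\tau)$. By Lemma~\ref{lem:col} and compactness, there is $N'$ such that $T^\tau e_1\bmod N'$ determines $\tau\bmod N$. Choose $i'$ such that the first $i'$ bits of the code of a point of $K$ contain its image in $Q_i$.

The image of $k_v$ in $Q_i$, the residue of $m_v$ modulo $N'$, and the first $i'$ symbols of $z_v$ and $r_v$ are all written during the first $t_0$ steps, for some $t_0\geq i'$. By compactness there is $t\geq t_0$ such that, if $\mathcal M$ runs for $t$ steps without halting, then its input and the first $t_0$ bits of its four sequences are those of a tuple of $E$. By Lemmas~\ref{lem:sessions} and~\ref{lem:tapes}, this applies to all tapes of all sessions of level at least $t$.

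Let $I$ be such a session. By (E1) there is $\kappa_I\in Q_i$ such that $k_v=\kappa_Iv$ in $Q_i$ along its whole opening row, and $y(vo_c^{-1})\in\Lambda^i(\kappa_Ivo_c^{-1})$ there. We claim that $\kappa_I=\kappa_{I'}$, where $I'$ is the enclosing session.

Take a tape of $I'$, created by $v_0$. On the opening row of $I$ it is active, with its first cell at some $v=\iota^{t'}(\beta(v_0))$. By Lemma~\ref{lem:sessions} it already has at least $i'$ public bits. By (E1) for $I'$, these bits name the element $\kappa_{I'}\beta(v_0)$ of $Q_i$.

Along the opening row of $I$, the recursions (E2) and (E3) hold exactly for the first $i'$ symbols and modulo $N'$, respectively. Hence $r_v$ begins with these $i'$ public bits, and $m_v\equiv T^{t'}e_1\bmod N'$. The witnesses of (E4), for a tuple of $E$ which agrees with that of $v$ as above, must then satisfy $\tau\equiv t'\bmod N$, $s=s(\beta(v_0))$, and $k=\kappa_{I'}\beta(v_0)$ in $Q_i$. Therefore, in $Q_i$,
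\[\kappa_Iv=k_v=\kappa_{I'}\,\beta(v_0)\,w\bigl(s(\beta(v_0)),t'\bigr)=\kappa_{I'}v,\]
which proves the claim.

As the phase is good, any two sessions lie in a common one. So $\kappa_I$ is the same for all sessions of level at least $t$. The elements obtained for different $i$ are compatible, because a tape of high level begins with the code of a point of $K$. They define $\kappa$, which is clearly unique.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hyp}]
Condition (C1) is Lemma~\ref{lem:complete}. For $x\in X$, at least one of the two clocks has a good phase. Let $\kappa(x)$ be given by Lemma~\ref{lem:sound} for the first such clock. Goodness does not depend on the additive constant in $h$, and translating $x$ translates the tapes with their contents. This gives (C2).

For (C3), let $\vartheta$ be the good phase and let $c\in C$. By Lemma~\ref{lem:rows} there are $\ell=\pm\ell_c$ and $h_0\in\Z$ such that $h(c^no_c)=\ell n+h_0$ for all large $n$. Put $\theta=(-(h_0+\vartheta)/\ell,\,0)$. Given $\nu$, choose $i$ with $\Lambda^i(\kappa(x)c^\nu)=\Lambda(\kappa(x)c^\nu)$, let $t$ be as in Lemma~\ref{lem:sound}, and put $N_0=|Q_i|$. For a multiple $N$ of $N_0$ and $j\geq\max(t,v_p(N))$, the congruences
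\[n\equiv\nu\bmod N,\qquad\ell(n-\nu_p)\equiv2p^j\bmod p^{j+1}\]
are compatible. For every large solution $n$, the vertex $c^no_c$ lies on the opening row of a session of level $j$. Hence $y(c^n)\in\Lambda^i(\kappa(x)c^n)=\Lambda(\kappa(x)c^\nu)$.
\end{proof}

\section{Strong aperiodicity of surface-connected groups}\label{sec:main}

\begin{theorem}\label{thm:main}
Every finitely generated, effectively residually finite, surface-connected group admits a strongly aperiodic SFT.
\end{theorem}

\begin{proof}
Let $H_0$ be a surface subgroup of $G$ linked to all its conjugates, and let $S$ be a finite generating set. For each $s\in S$, choose a chain from $H_0$ to $sH_0s^{-1}$ with at least one intermediate term, repeating a group if necessary. Give a new index to each intermediate term. We obtain surface subgroups $H_0,\dots,H_r$.

Each pair of consecutive terms gives a \emph{junction} $J=(i,i',g,c)$, where $i\neq i'$ and
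\[1\neq c\in H_i\cap gH_{i'}g^{-1}.\]
Here $g=1$, except for the last pair in the chain of $s$, where $g=s$ and $i'=0$. Replacing $c$ by a power, we assume that $c$ is straight in $H_i$ and that $g^{-1}cg$ is straight in $H_{i'}$. Let $C_i\subset H_i$ be the finite set of straight elements obtained in this way.

Choose pairwise distinct primes $p_0,q_0,\dots,p_r,q_r$, large enough for Lemma~\ref{lem:sep} and Propositions~\ref{prop:torus} and~\ref{prop:hyp}. For each junction $J$, let $\Lambda_J$ be given by Lemma~\ref{lem:sep} for $c$ and $\Pi=\{p_i,q_i,p_{i'},q_{i'}\}$. A label of index $i$ will consist of one bit for each junction involving $i$. Let $\Lambda_i(k)$ be the product, over these junctions, of the sets $\Lambda_J(k)$ when $i$ is the first index of $J$, and $\Lambda_J(kg^{-1})$ when it is the second. Let $(X_i,\kappa_i)$ be a coordinate subshift on $H_i$ for $(C_i,p_i,q_i,\Lambda_i)$.

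We define a $G$-SFT $Z$ with layers $x_0,\dots,x_r$ and two rules.
\begin{enumerate}
\item For all $i$ and $z\in G$, the configuration $(x_i(zv))_{v\in H_i}$ belongs to $X_i$.
\item For each junction $J=(i,i',g,c)$ and all $z\in G$, the $J$-bit of $x_i$ at $z$ equals the $J$-bit of $x_{i'}$ at $zg$. We denote this common bit by $y_J(z)$.
\end{enumerate}
To see that $Z$ is non-empty, choose $y_J(z)\in\Lambda_J(z)$ for all $J$ and $z$. Then (C1), with $k=z$, allows us to fill in layer $i$ on each coset $zH_i$.

Let $x\in Z$ and put $k_i(z)=\kappa_i\bigl((x_i(zv))_{v\in H_i}\bigr)$. We claim that for each junction $J=(i,i',g,c)$ and all $z\in G$,
\begin{equation}\label{eq:junction}
k_i(z)=k_{i'}(zg)\,g^{-1}.
\end{equation}
Call the two sides $k$ and $k'$, and suppose that they differ. Apply (C3) to layer $i$ at $z$ with the element $c$, and to layer $i'$ at $zg$ with the element $g^{-1}cg$. Since $zg(g^{-1}cg)^n=zc^ng$, both applications concern the bits $y_J(zc^n)$. They prescribe the components of $\nu$ at the four primes of $\Pi$.

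Lemma~\ref{lem:sep} gives $\nu\in\Zh$ with these components such that $\Lambda_J(kc^\nu)$ and $\Lambda_J(k'c^\nu)$ are disjoint. Let $N$ be a common multiple of the two integers $N_0$. The class of $\nu$ modulo $N$ contains a class modulo $N(p_iq_i)^j$ on which, eventually, $y_J(zc^n)\in\Lambda_J(kc^\nu)$. It also contains a class modulo $N(p_{i'}q_{i'})^{j'}$ on which, eventually, $y_J(zc^n)\in\Lambda_J(k'c^\nu)$. The primes are distinct, so by the Chinese remainder theorem these two classes share arbitrarily large integers. This contradiction proves~\eqref{eq:junction}.

Applying \eqref{eq:junction} along the chain of $s\in S$ gives $k_0(zs)=k_0(z)s$ for all $z$. Hence $k_0(z)=k_0(1)z$ for all $z\in G$. If $g\cdot x=x$, then $x_0(gv)=x_0(v)$ for all $v$, so $k_0(g)=k_0(1)$. Thus $g$ is trivial in $K$, and therefore in $G$.
\end{proof}

\section{Strongly aperiodic SFTs on $3$-manifold groups}\label{sec:three}

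We refer to~\cite{AFW} for the standard facts about $3$-manifolds used in this section.

\subsection{Hyperbolic pieces}

Let $\Gamma\leq\mathrm{PSL}_2(\mathbb C)$ be a torsion-free lattice. A quasi-Fuchsian subgroup of $\Gamma$, closed or cusped, is geometrically finite and its limit set is a Jordan curve. We take the underlying surfaces to be orientable. We use the following results.
\begin{enumerate}[label=(F\arabic*)]
\item Any two disjoint closed round discs in the sphere at infinity are separated by the limit set of a closed quasi-Fuchsian subgroup of $\Gamma$. This is due to Kahn and Markovic~\cite{KM} in the cocompact case, and to Cooper and Futer~\cite{CF} and Kahn and Wright~\cite{KW} otherwise.
\item Every maximal parabolic subgroup of $\Gamma$ has non-trivial intersection with some cusped quasi-Fuchsian subgroup~\cite[Theorem 7.3]{CF}.
\item If two geometrically finite subgroups of $\Gamma$, one of them without parabolics, have intersecting limit sets, then their intersection is infinite~\cite{SS}.
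\item Let $Q\leq\Gamma$ be geometrically finite and let $P$ be a maximal parabolic subgroup. There is a finite set $B\subset P\setminus Q$ such that, for every subgroup $P'$ with $Q\cap P\leq P'\leq P$ and $P'\cap B=\emptyset$, the group $\langle Q,P'\rangle$ is geometrically finite and is the amalgam $Q*_{Q\cap P}P'$~\cite{MP}.
\end{enumerate}

\begin{lemma}\label{lem:kleinian}
The closed quasi-Fuchsian subgroups and the maximal parabolic subgroups of $\Gamma$ are all linked to each other.
\end{lemma}

\begin{proof}
Let $F_1,F_2$ be quasi-Fuchsian, closed or cusped. Choose four distinct points, $\xi_1,\xi_1'$ in the limit set of $F_1$ and $\xi_2,\xi_2'$ in that of $F_2$. After exchanging $\xi_2$ and $\xi_2'$ if necessary, the geodesics $\xi_1\xi_2$ and $\xi_1'\xi_2'$ are at positive distance. So $\{\xi_1,\xi_2\}$ and $\{\xi_1',\xi_2'\}$ lie in disjoint closed round discs. By (F1), some closed quasi-Fuchsian subgroup has a limit set meeting those of $F_1$ and $F_2$. By (F3) it has infinite intersection with both groups. In particular all closed quasi-Fuchsian subgroups are linked.

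Let $P\cong\Z^2$ be a maximal parabolic subgroup, and let $F$ be given by (F2). By the previous paragraph, it is enough to find a surface subgroup containing $F$. We use the classical tubing construction (compare~\cite{CLR}).

Let $c_1,\dots,c_r$ generate representatives of the cusp subgroups of $F$. Apply (F4) to each of them in turn, with $P'=\langle c_i,t_i\rangle$, where $t_i$ is a high power of a parabolic which commutes with $c_i$ and is independent of it. At each step the centralizer of the next $c_i$ in the current amalgam is still $\langle c_i\rangle$, because $c_i$ fixes a single vertex of the Bass--Serre tree. We obtain the subgroup
\[\langle F,t_1,\dots,t_r\mid t_ic_i=c_it_i\rangle\leq\Gamma.\]

The double of the compact surface underlying $F$ is a closed orientable surface. Its fundamental group is that of a graph of groups with two vertex groups $F$, joined by $r$ edges with groups $\langle c_i\rangle$. Map both vertex groups identically to $F$, and the $i$-th edge to the loop $t_i$. The induced map of Bass--Serre trees is locally injective, so this surface group embeds in $\Gamma$. It contains $F$.
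\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:three}
Let $M$ be a compact connected orientable $3$-manifold with empty or toroidal boundary. Then $\pi_1(M)$ admits a strongly aperiodic SFT if and only if it has at most one end.
\end{theorem}

\begin{proof}
The condition is necessary by~\cite{Cohen}. A finite group acts freely on the SFT of its injective colorings by its own elements. So assume that $G=\pi_1(M)$ is one-ended. Then $M$ is irreducible and its boundary is incompressible. The group $G$ is finitely presented, and it is residually finite by~\cite{Hempel} and geometrization. By Theorem~\ref{thm:main} it suffices to show that it is surface-connected.

Suppose first that $M$ is a closed Seifert manifold. The regular fiber generates an infinite cyclic normal subgroup $\langle z\rangle$. The quotient is an infinite $2$-orbifold group, so some $g\in G$ has infinite order in it. Then $\langle z,g^2\rangle\cong\Z^2$, and all its conjugates contain $z$.

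Otherwise, geometrization cuts $M$ along a possibly empty family of incompressible tori into hyperbolic pieces of finite volume and Seifert pieces with boundary. To each vertex of the associated Bass--Serre tree we attach a non-empty family of surface subgroups of its stabilizer. It consists of the peripheral torus subgroups, together with the closed quasi-Fuchsian subgroups if the piece is hyperbolic.

The members of one family are linked. This is Lemma~\ref{lem:kleinian} for a hyperbolic piece, and in a Seifert piece they all contain the regular fiber. The families of two adjacent vertices both contain the stabilizer of the edge between them. Thus all these subgroups are linked to each other, and conjugation permutes them.
\end{proof}

\begin{corollary}
The group of a knot in $S^3$ admits a strongly aperiodic SFT if and only if the knot is non-trivial.
\end{corollary}

\begin{proof}
The exterior of a non-trivial knot is irreducible with incompressible boundary, so its group is one-ended. The group of the trivial knot is $\Z$.
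\end{proof}

\section{Remarks about other groups}\label{sec:remarks}

For a surface subgroup $H\leq G$, the elements $g$ such that $H$ is linked to $gHg^{-1}$ form a subgroup. It contains the commensurator of every surface subgroup linked to $H$. Theorem~\ref{thm:main} therefore has the following consequence.

\begin{corollary}\label{cor:examples}
Let $G$ be a finitely generated group which is linear or embeds in a finitely presented residually finite group. Then $G$ admits a strongly aperiodic SFT in each of the following cases:
\begin{enumerate}
\item $G$ has a normal, or commensurated, surface subgroup;
\item $G$ is generated by surface subgroups $H_1,\dots,H_r$ such that $H_i\cap H_{i+1}\neq1$ for all $i<r$.
\end{enumerate}
\end{corollary}

In the second case nothing is assumed about the other relations between the $H_i$, and $G$ need not be finitely presented. Here is an example of the kind introduced by Kapovich and Potyagailo~\cite{KP}. Let $\Gamma$ be the group of a closed orientable fibered hyperbolic $3$-manifold, with fiber group $\Sigma$, and let $Q\leq\Gamma$ be free of rank $2$ and not contained in $\Sigma$. The subgroup $Q$ is separable~\cite{Agol}, so the finitely presented double $\Gamma*_Q\Gamma$ is residually finite. The two copies of $\Sigma$ generate $\Sigma*_{\Sigma\cap Q}\Sigma$, to which Corollary~\ref{cor:examples} applies. Since $\Sigma\cap Q$ is free of infinite rank, the second homology of this group has infinite rank, and the group is not finitely presented.

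Our results do not answer the question of~\cite{CGSR} for all groups. Surface-connectedness is not necessary: the group $BS(1,2)$ has no surface subgroup, yet it admits a strongly aperiodic SFT~\cite{ABH}. Residual finiteness is also essential to the method, since the coordinates only detect elements which survive in a finite quotient.

\end{document}
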